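\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Eigenvalues of monotone Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kolmogorov's eigenvalue problem for stochastically monotone Markov chains on $n$ ordered states. The region filled by the eigenvalues of these chains was known only for $n\le3$. For all $n\ge4$ and in every direction, we determine the distance from this region to the unit circle up to absolute constant factors. The answer is an explicit Diophantine quantity, attained by small perturbations of skip-free random walks. We also prove that every eigenvalue has real part at least $-\cos(\pi/n)$, which is optimal and gives the real section of the region exactly. As applications, the largest centered disc in the region has radius $1-\Theta(n^{-4/3})$, and in continuous time the largest ratio of imaginary to real part of an eigenvalue has order $n^{2/3}$, against order $n$ for general chains.
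\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ and let $X=(X_t)_{t\ge0}$ be a Markov chain on $E=\{0,\dots,m\}$, $m=n-1$, with transition matrix $P$. Following Daley \cite{Daley}, we call $X$, or $P$, \emph{monotone} if $j\mapsto\P_j(X_1\ge l)$ is non-decreasing for every $l\in E$. We write $\M_n$ for the set of monotone transition matrices on $E$, and
\[
\Xi_n=\{\lambda\in\C;\ \lambda\text{ is an eigenvalue of some }P\in\M_n\}.
\]
Our purpose is to describe $\Xi_n$ in every dimension.

For the set $\Theta_n$ of eigenvalues of all stochastic matrices of order $n$, this question was posed by Kolmogorov. After the work of Dmitriev and Dynkin \cite{DD}, it was answered by Karpelevi\v c \cite{Kar}, see also \cite{Ito,JP,KLS}. The region $\Theta_n$ touches the unit circle at the roots of unity of order at most $n$, and its boundary consists of arcs indexed by Farey neighbors. The same question for structured classes of chains is an active subject, see for instance \cite{VG1,VG2}.

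Monotone chains form one of the most widely used such classes. They arise in queueing and comparison theory \cite{Daley,KK}, in models of social mobility \cite{Con} and in perfect simulation \cite{PW}, and they are exactly the chains with a Siegmund dual \cite{Sieg}. Yet little is known about $\Xi_n$. Baake and Sumner \cite{BS} showed that the spectrum is real for $n=3$. The closest earlier work is due to Vagenende, Verbeken and Guerry \cite{VVG}, who introduced the problem in the present form. They proved that $\Xi_2=[0,1]$ and $\Xi_3=[-\frac12,1]$, and for $n\ge4$ they obtained the inclusion $\Xi_n\subseteq\Theta_{n-1}$. To our knowledge, this is the best outer bound available. It excludes no root of unity of order less than $n$, and no point of modulus at most $\cos(\pi/m)$.

Our results are the following.
\begin{enumerate}[a)]
\setlength\itemsep{.6em}
\item \textit{Distance to the unit circle}: The region $\Xi_n$ is star-shaped. We show in Theorem \ref{thm:main} that for $n\ge4$ and $|x|\le\frac12$ its radius in the direction $e^{2\pi ix}$ falls short of $1$ by
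\[
\min\Big\{\frac{|x|}{n^{2/3}},\ \min_{p/q\in\mathbb{Q}}\Big(\frac q{n^2}+\frac{|x-p/q|^{1/2}}n\Big)\Big\},
\]
up to a factor lying between two absolute constants. This solves the monotone version of Kolmogorov's problem up to constants, uniformly in the dimension and the direction.

\item \textit{The leftmost eigenvalue}: We prove in Theorem \ref{thm:left} that $\Re\lambda\ge-\cos(\pi/n)$ on $\Xi_n$, and that $\Xi_n\cap\R=[-\cos(\pi/n),1]$ for every $n$. The simple random walk is extremal.

\item \textit{Size of the region and oscillations}: We deduce that the largest centered disc in $\Xi_n$ has radius $1-\Theta(n^{-4/3})$, and that $\Xi_n$ misses an area of order $n^{-3/2}$ of the unit disc. Both deficits are $O(n^{-2})$ for $\Theta_n$. We also find the monotone counterpart of the Dmitriev--Dynkin sector: a monotone chain in continuous time can perform of order $n^{2/3}$ oscillations before they are damped, and no more.
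\end{enumerate}

We do not obtain an equation for the boundary of $\Xi_n$ at a fixed $n\ge4$. Away from the real axis, the exact curve remains open.

The rest of the paper has four parts. Section \ref{sec:pre} collects the notation and the classical facts that we need. The distance to the unit circle is treated in Section \ref{sec:main} and the leftmost eigenvalue in Section \ref{sec:left}. These two sections are independent. Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:pre}
We write $\e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The notation $f\lesssim g$ means that $f\le Cg$ with an absolute constant $C$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. Fractions $p/q$ are reduced, with $q\ge1$. Intervals of $E$ are \emph{non-overlapping} if they share at most endpoints.

\subsection{Basic facts on monotone chains}
A matrix $P$ lies in $\M_n$ if and only if there is a random non-decreasing map $F:E\to E$ such that $Pg(j)=\E g(F(j))$ for all $g$ and $j$. Indeed, one may apply the quantile functions of the rows to a single uniform variable. It follows that $\M_n$ is compact, convex and stable under products. Moreover, each $P\in\M_n$ preserves non-decreasing functions, and contracts both $\|g\|_\infty$ and the total variation
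\[
V(g)=\sum_{j=1}^m|\nabla g(j)|,\qquad\nabla g(j)=g(j)-g(j-1).
\]

\subsection{Similarity and the dominance matrix}
We have the intertwining relation
\begin{equation}\label{eq:int}
\nabla P=D\nabla,\qquad D(j,l)=\P\big(F(j-1)<l\le F(j)\big),\quad1\le j,l\le m.
\end{equation}
The matrix $D$ is the \emph{dominance matrix} of $P$, see \cite{KK,Con,VVG}. Its transpose is the kernel of the Siegmund dual \cite{Sieg}, killed at its absorbing states. Since $\nabla$ is onto and its kernel consists of the constants, $P$ is similar to a block triangular matrix with diagonal blocks $1$ and $D$. Choi and Patie \cite{CP} used this similarity to exhibit skip-free chains with real spectrum. We use it to produce non-real eigenvalues.

Let $\D_n$ be the convex set of all dominance matrices. Vectors $w\in\C^m$ are extended by zero outside $[1,m]$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For every $a\in\Z$ and every integer interval $I\subseteq[1,m]$, the truncated shift $S_{a,I}w(j)=\1_I(j)w(j+a)$ belongs to $\D_n$.
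\item $\Xi_n$ is the set of eigenvalues of the matrices in $\D_n$. It is compact, invariant under conjugation and under powers, and contained in $\Xi_{n+1}$. If $\lambda\in\Xi_n$, then the triangle with vertices $0,1,\lambda$ lies in $\Xi_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may replace $I$ by $I\cap([1,m]-a)$. If this set is empty, take $F$ constant. If it equals $[j_1,j_2]$, take $F(j)=\min(\max(j,j_1-1),j_2)+a$. This proves (1). In particular $\D_n$ contains $0$ and the identity, so the first and last claims of (2) follow from \eqref{eq:int} and convexity. Setting $F(m+1)=F(m)$ adds a zero row and column to $D$, whence $\Xi_n\subseteq\Xi_{n+1}$. The other claims follow from the properties of $\M_n$.
\end{proof}
We abbreviate $S_a=S_{a,[1,m]}$. By the lemma, see also \cite{VVGstar}, the region $\Xi_n$ is described by the even and $1$-periodic function
\[
r_n(x)=\max\{r\ge0;\ r\e(x)\in\Xi_n\}.
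\]

\subsection{A review of rational approximation}
We refer to \cite{Khi} for the following facts. By Dirichlet's theorem, for all $x\in\R$ and $M\ge1$ there is a fraction $p/q$ with $q\le M$ and $|qx-p|\le1/M$. If $x\in(0,\frac12]$, its convergents $p_k/q_k$ have increasing denominators, starting with $p_0/q_0=0/1$ and $q_1=\lfloor1/x\rfloor\ge2$. They satisfy
\begin{equation}\label{eq:cf}
|q_kx-p_k|\le\frac1{q_{k+1}},\qquad\|jx\|\ge\frac1{2q_k}\quad(0<j<q_k),
\end{equation}
whenever the convergents involved exist.

\section{Distance to the unit circle}\label{sec:main}
For $|x|\le\frac12$, put
\[
\kappa^*_n(x)=\min_{p/q}\Big(\frac q{n^2}+\frac{|x-p/q|^{1/2}}n\Big),\qquad\kappa_n(x)=\min\big\{|x|n^{-2/3},\kappa_n^*(x)\big\}.
\]
Dirichlet's theorem with $M=n^{2/3}$ gives
\begin{equation}\label{eq:kmax}
n^{-2}\le\kappa_n^*(x)\le2n^{-4/3}.
\end{equation}
Our main result reads as follows.

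\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge4$ and $|x|\le\frac12$,
\[
c\,\kappa_n(x)\le1-r_n(x)\le C\,\kappa_n(x).
\]
\end{theorem}

\begin{rk}
Up to constants, the theorem says that $\Xi_n$ is the union of a sector at $1$ and of one square-root cusp pointing at each root of unity. The cusp at $\e(p/q)$ stops at distance $q/n^2$ from the circle.
\end{rk}
\begin{rk}
The lower bound is the harder half. An eigenvalue of modulus $1-\eps$ confines the chain, during $T$ steps, to about $n\sqrt{\eps T}$ states. On the other hand, the rotation of the eigenfunction and the monotonicity of the chain force it to spread over many states. The theorem comes from comparing the two counts.
\end{rk}

The proof is split into several steps, starting with the constructions.

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
We first turn a random walk into an exact eigenvalue.

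\begin{lemma}\label{lem:walk}
Let $n\ge30$ and $x,\beta\in\R$. Let $(a,b)$ be a finitely supported random vector in $\Z^2$ with $\E a=0$ and $\E b=x$. Then
\[
1-r_n(x)\lesssim\sigma:=\frac{\E a^2}{n^2}+\E(\beta a+b-x)^2.
\]
\end{lemma}
\begin{proof}
Moving $\beta$ by at most $5/n$ increases $\sigma$ by at most an absolute factor, so we may assume that $\|2\beta\|\ge10/n$. The integer $j_0=\lceil1/(4\|2\beta\|)\rceil\le n/40+1$ satisfies $\|j_0\beta\|\in[\frac18,\frac38]$. Hence the points $\e(lj_0\beta)$, $|l|\le4$, go around the circle in steps of angle at most $3\pi/4$. Therefore
\begin{equation}\label{eq:span}
\text{every }\omega\in\C\text{ equals }\sum_{|l|\le4j_0}t_l\,\e(l\beta)\text{ for some }t_l\ge0\text{ with }\sum_lt_l\le3|\omega|.
\end{equation}

Fix a smooth function $\psi$ supported in $[0,1]$ and equal to $1$ on $[\frac1{10},\frac9{10}]$. Let $w(j)=\psi(j/n)\e(\beta j)$, which vanishes outside $[1,m]$, and let $D=\E S_a\in\D_n$. With the centered variable $\xi=\beta a+b-x$, we have for $1\le j\le m$
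\[
\e(x)w(j)-Dw(j)=\e(\beta j)h(j/n),\qquad h(u)=\e(x)\big(\psi(u)-\E[\e(\xi)\psi(u+a/n)]\big).
\]
By Taylor's formula, the function
\[
u\mapsto\e(\xi)\psi'(u+a/n)-\psi'(u)-2\pi i\xi\psi'(u)-(a/n)\psi''(u)
\]
has $L^1(\R)$ norm $\lesssim\xi^2+a^2/n^2$. The two linear terms have mean zero, so $\|h'\|_{L^1}\lesssim\sigma$. As $h$ has compact support, we may write $h(j/n)=\sum_I\omega_I\1_I(j)$ on $[1,m]$, where the $I$ are intervals and $\sum_I|\omega_I|\lesssim\sigma$. Cutting each interval into four, we may assume that all have diameter at most $n/4$.

For such an $I$, choose $a_0\in\Z$ with $I+a_0\subseteq[n/3,2n/3]$. If $|l|\le4j_0$, then $I+a_0+l\subseteq[n/10,9n/10]$, and so
\[
S_{a_0+l,I}w(j)=\e(\beta(a_0+l))\,\1_I(j)\e(\beta j).
\]
By \eqref{eq:span}, the vector $\omega_I\1_I(j)\e(\beta j)$ is a non-negative combination of these vectors, with total weight at most $3|\omega_I|$. Summing over $I$ gives $\e(x)w-Dw=tD'w$ with $D'\in\D_n$ and $0\le t\lesssim\sigma$. Thus $\e(x)/(1+t)$ is an eigenvalue of $(D+tD')/(1+t)\in\D_n$.
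\end{proof}

We apply the lemma to upward skip-free walks whose basic cycles have lengths given by two Farey neighbors. Such cycles also occur in the matrices realizing the boundary of $\Theta_n$, see \cite{JP}.

\begin{lemma}\label{lem:farey}
Let $n\ge30$ and $p/q\le x\le p'/q'$ with $p'q-pq'=1$. Put $\eta=qx-p$ and $\eta'=p'-q'x$. Then
\[
1-r_n(x)\lesssim\frac{q^2\eta'+q'^2\eta-1}{n^2}+\min\Big\{\frac{\eta'(1-\eta')}{q'^2},\frac{\eta(1-\eta)}{q^2}\Big\}.
\]
\end{lemma}
\begin{proof}
We have $q\eta'+q'\eta=1$ and $p\eta'+p'\eta=x$. Let $(a,b)$ take the values $(1-q,p)$, $(1-q',p')$ and $(1,0)$ with probabilities $\eta'$, $\eta$ and $1-\eta-\eta'$. Then $\E a=0$, $\E b=x$ and $\E a^2=q^2\eta'+q'^2\eta-1$. For $\beta=p'/q'$, the variable $\beta a+b$ equals $\beta-1/q'$ with probability $\eta'$, and $\beta$ otherwise. Its variance is $\eta'(1-\eta')/q'^2$. The choice $\beta=p/q$ gives the other term.
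\end{proof}

Let $n\ge30$. Suppose first that $0\le x\le n^{-2/3}$, and take $p/q=0/1$ and $p'/q'=1/Q$ with $Q=\lfloor n^{2/3}\rfloor$. Lemma \ref{lem:farey} gives
\[
1-r_n(x)\lesssim xQ^2/n^2+x/Q\lesssim xn^{-2/3}.
\]
In view of \eqref{eq:kmax}, it remains to show that $1-r_n(x)\lesssim\kappa_n^*(x)$ for all $x$.

Put $M=2n^2\kappa^*_n(x)$. A minimizing fraction $\bar p/\bar q$ satisfies $\bar q\le M/2$ and $|x-\bar p/\bar q|\le M^2/(4n^2)$. Choose $p/q$ with $q\le M$ and $\eta=|qx-p|\le1/M$, and let $\delta=\eta/q$. If $p/q\ne\bar p/\bar q$, then $|x-\bar p/\bar q|\ge2/(qM)-\delta\ge\delta$. Hence in all cases
\[
\delta\le M^2/(4n^2).
\]
By symmetry we may assume that $x\ge p/q$. Any $q'\ge1$ with $pq'\equiv-1\pmod q$ and $q'\eta\le1$ is admissible in Lemma \ref{lem:farey}, and then $\eta'\le1/q$. The first term in that lemma is at most $(q+q'^2\eta)/n^2$.

If $\eta=0$ or $q>M/2$, take $q'\le q$. The first term is at most $2M/n^2$, and the second is at most $\delta/q\le M/n^2$. Otherwise let $Y=\sqrt{M/\eta}\in[M,1/\eta]$ and take $q'\in(Y-q,Y]$, so that $q'\ge Y/2$. The first term is again at most $2M/n^2$, and the second is at most $1/(qq'^2)\le4\delta/M\le M/n^2$. This proves the upper bound for $n\ge30$.

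Finally, $\frac23S_1+\frac13S_{-2}\in\D_4$ has the eigenvalue $(4/27)^{1/3}\e(\frac13)$. By Lemma \ref{lem:basic}(2) we get $1-r_n(x)\lesssim|x|$ for all $n\ge4$. This covers $4\le n<30$, where $\kappa_n(x)\gtrsim|x|$. \qed

\subsection{Confinement of the chain}\label{sub:conf}
For the lower bound, we fix $P\in\M_n$ with
\[
Pv=r\e(x)v,\qquad v\ne0,\quad0<x\le\tfrac12,\quad\eps=1-r.
\]
We may assume that $\eps>0$, as $\Xi_n$ is star-shaped, and that $\eps\le\frac12$, as all the claimed lower bounds are otherwise trivial. Then $v$ is not constant, and $K=\lfloor1/(2\eps)\rfloor$ satisfies $K\ge1/(4\eps)$ and $r^K\ge\frac12$.

The function $v$ may oscillate on many scales. We first replace it by an approximate eigenfunction with a single scale, using a splitting familiar from real interpolation \cite[Chapter 3]{BL}.

\begin{lemma}\label{lem:reg}
There are an integer $N\ge1$, non-overlapping intervals $[a_l,b_l]$ for $1\le l\le N$, a function $z:E\to\C$ and a non-decreasing function $s:E\to[0,1]$ such that
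\begin{enumerate}[(i)]
\item $\|z\|_\infty\le1$, $\|Pz-\e(x)z\|_\infty\le2/K$ and $\|Ps-s\|_\infty\le1/K$;
\item $|z(b)-z(a)|\le2N(s(b)-s(a))$ for all $a\le b$;
\item $\sum_l|z(b_l)-z(a_l)|\ge N/128$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t>0$, let $N(t)$ be the largest number of non-overlapping intervals $[a,b]$ with $|v(b)-v(a)|\ge t$. The function $t^2N(t)$ attains its maximum. Rescale $v$ so that this happens at $t=1$. Put $N=N(1)$ and let $[a_l,b_l]$ be corresponding intervals. Thus $N(t)\le N/t^2$ for all $t$.

Define $v_t$ by $v_t(0)=v(0)$ and, for $j\ge1$, by $v_t(j)=v_t(j-1)$ if $|v(j)-v_t(j-1)|<t$, and $v_t(j)=v(j)$ otherwise. The jumps of $v_t$ are increments of $v$ of modulus at least $t$ over non-overlapping intervals. Hence
\[
\|v-v_t\|_\infty\le t,\qquad V(v_t)\le tN(t)+\int_t^\infty N(u)\,du\le2N/t.
\]
The function $g=v_{1/16}-v_{16}$ therefore has $\|g\|_\infty\le32$ and $V(g)\le64N$. Let $s_0(j)=(64N)^{-1}\sum_{l\le j}|\nabla g(l)|$, and set
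\[
\mathcal A=\frac1K\sum_{t=0}^{K-1}\e(-tx)P^t,\qquad z=\frac{\mathcal Ag}{32},\qquad s=\frac1K\sum_{t=0}^{K-1}P^ts_0.
\]
Item (i) follows by telescoping. The inequality $|g(b)-g(a)|\le64N(s_0(b)-s_0(a))$, $a\le b$, persists when $P$ is applied to both $g$ and $s_0$, because $F$ is non-decreasing. This gives (ii). Finally, $\mathcal Av=\alpha v$ with $\alpha\ge\frac12$, and
\[
\mathcal Ag=\alpha v-\mathcal A(v-v_{1/16})-\mathcal Av_{16}.
\]
Since $\mathcal A$ contracts $\|\cdot\|_\infty$ and $V$, the moduli of the increments of $\mathcal Ag$ over the intervals $[a_l,b_l]$ add up to at least $N/2-N/8-N/8$. This is (iii).
\end{proof}

Next we choose the initial distribution of the chain.

\begin{lemma}\label{lem:start}
There is a law $\mu$ for $X_0$ under which the following hold.
\begin{enumerate}[(a)]
\item $|z(X_0)|\ge c_0:=2^{-10}$ almost surely.
\item For all integers $u,t\ge0$,
\[
\E|z(X_{u+t})-\e(tx)z(X_u)|^2\lesssim\frac tK,\qquad\E\max_{j\le t}|s(X_j)-s(X_0)|^2\lesssim\frac tK.
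\]
\item For every integer $T\ge1/(4x)$ and every $R\ge1$, the set
\[
W_{T,R}=\big\{y\in E;\ |s(y)-s(X_0)|\le R\sqrt{T/K}\big\}
\]
satisfies $\E|W_{T,R}|\lesssim Rn\sqrt{T/K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K'=\lceil c_0K\rceil$. Choose independently $\tau$ uniform in $\{0,\dots,K'-1\}$ and $l$ uniform in $\{1,\dots,N\}$. Let $G$ be the composition of $\tau$ independent copies of $F$, and put $Y^-=G(a_l)$ and $Y^+=G(b_l)$. For $t<K'$ we have $\|P^tz-\e(tx)z\|_\infty\le2c_0$. So Lemma \ref{lem:reg}(iii) gives $\E|z(Y^+)-z(Y^-)|\ge4c_0$. As $|z|\le1$, the event
\[
\mathcal G=\{|z(Y^+)-z(Y^-)|\ge2c_0\}
\]
has probability at least $c_0$. Let $\mu$ be the law, given $\mathcal G$, of whichever of $Y^\pm$ has the larger value of $|z|$, with ties broken in favor of $Y^+$. Then (a) holds.

Let $\nu$ be the average of the laws of $Y^-$ and $Y^+$. Then $\mu\le2\nu/c_0$, so it suffices to prove (b) when $X_0$ has law $\nu$. Averaging over $\tau$ gives $\|\nu P-\nu\|_1\le2/K'$, and hence $\|\nu P^{u+t}-\nu P^u\|_1\lesssim t/K$. By Lemma \ref{lem:reg}(i),
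\[
\E_y|z(X_t)-\e(tx)z(y)|^2\le P^t|z|^2(y)-|z|^2(y)+4t/K.
\]
Integration against $\nu P^u$ proves the first bound in (b). The same computation gives $\E_\nu|s(X_t)-s(X_0)|^2\lesssim t/K$. Since $s(X_j)-s(X_0)$ is within $j/K$ of a martingale, Doob's inequality gives the second bound for $t\le K$. For $t>K$ it is trivial.

Given $G$, the intervals $[s(G(a_l)),s(G(b_l))]$ are non-overlapping. By Lemma \ref{lem:reg}(ii), those for which $\mathcal G$ holds have length at least $c_0/N$. At most $N|J|/c_0+2$ of them meet a given real interval $J$. Therefore $\mu(s\in J)\lesssim|J|+1/N$, and summing over $y\in E$ yields
\[
\E|W_{T,R}|\lesssim n\big(R\sqrt{T/K}+1/N\big).
\]
The integer $j=\lceil1/(4x)\rceil\le T$ satisfies $|\e(jx)-1|\ge\sqrt2$. By (a), (b) and Lemma \ref{lem:reg}(ii),
\[
\sqrt2c_0\le\E|z(X_j)-\e(jx)z(X_0)|+2N\E|s(X_j)-s(X_0)|\lesssim N\sqrt{T/K}.
\]
Thus $1/N\lesssim\sqrt{T/K}$, and (c) follows.
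\end{proof}

From now on $X_0$ has law $\mu$. Confinement already gives the bound needed near $1$.

\begin{proposition}\label{prop:one}
We have $\eps\gtrsim\min\{xn^{-2/3},1/(xn^2)\}$.
\end{proposition}
\begin{proof}
We first show that, for a small absolute constant $c_1\in(0,1)$,
\begin{equation}\label{eq:step}
\eps\le c_1x^2\quad\Longrightarrow\quad\eps\gtrsim1/(xn^2).
\end{equation}
Let $T=\lceil1/(4x)\rceil\le1/x$, $Z_t=z(X_t)/z(X_0)$ and $\Delta_t=|Z_{t+1}-\e(x)Z_t|$. By Lemma \ref{lem:start}, $\E\sum_{t<T}\Delta_t\lesssim T/\sqrt K\lesssim\sqrt{c_1}$. So we can fix absolute constants $c_1$ and $R$ such that, with probability at least $\frac12$, we have $\sum_{t<T}\Delta_t\le\frac14$ and $X_0,\dots,X_T\in W_{T,R}$. On this event $|Z_t-\e(tx)|\le\frac14$ for $t\le T$. Hence
\[
|Z_T-Z_0|\ge\sqrt2-\tfrac14,\qquad|Z_{t+1}-Z_t|\le8x+\Delta_t.
\]
Erasing the loops of the trajectory joins $X_0$ to $X_T$ by fewer than $|W_{T,R}|$ of its steps. It follows that $\sqrt2-\frac14\le8x|W_{T,R}|+\frac14$. By Lemma \ref{lem:start}(c) we get $1/x\lesssim n/\sqrt{xK}$, which is \eqref{eq:step}.

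If $\eps\ge c_1x/4$ there is nothing to prove. It remains to treat $c_1x^2<\eps<c_1x/4$. Put $j=\lceil\eps/(c_1x^2)\rceil\le2\eps/(c_1x^2)$. Then $jx\le\frac12$ and $1-r^j\le j\eps\le c_1(jx)^2$. Applying \eqref{eq:step} to $P^j$ gives $j\eps\gtrsim1/(jxn^2)$, that is, $\eps^3\gtrsim x^3/n^2$.
\end{proof}

\subsection{Spreading of the chain}
The next two lemmas hold for every monotone chain. The first says that such a chain cannot go around a nearly deterministic cycle.

\begin{lemma}\label{lem:exit}
Let $I\subseteq E$ be an interval, $y\in I$ and $q\ge2$. If $P^j(y,I)\le\frac1{100}$ for $0<j<q$, then $P^q(y,E\setminus I)\ge\frac1{50}$.
\end{lemma}
\begin{proof}
Let $u_j$ and $d_j$ be the probabilities that the chain started at $y$ is above and below $I$ at time $j$. Monotonicity gives $u_{j+l}\ge u_ju_l$ and $d_{j+l}\ge d_jd_l$. Suppose that $u_q,d_q<0.02$. If $0<j<q$ and $u_j\ge0.4$, we obtain successively
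\[
u_{q-j}<0.05,\qquad d_{q-j}>0.94,\qquad d_j<0.03,\qquad u_j>0.96.
\]
By symmetry we may assume that $u_1\ge0.4$. Since $u_{j+1}\ge u_ju_1$ and $0.96^2>0.4$, induction gives $u_q>0.4$, a contradiction.
\end{proof}

The second adapts the classical bound on the total influence of a monotone Boolean function, see \cite[Chapter 2]{OD}.

\begin{lemma}\label{lem:infl}
Let $H_1,H_1',\dots,H_k,H_k'$ be i.i.d.\ random non-decreasing maps of $E$, independent of $Y_0$, and let $Y_j=H_j(Y_{j-1})$. Let $Y^{(j)}$ be the value of $Y_k$ obtained when $H_j$ is replaced by $H_j'$. Then, for all $y\in E$,
\[
\sum_{j=1}^k\P(Y_k=y,\ Y^{(j)}\ne y)\le2\sqrt k.
\]
\end{lemma}
\begin{proof}
Fix a level $l$ and put $\chi=\1_{\{Y_k\ge l\}}$ and $\chi_j=\1_{\{Y^{(j)}\ge l\}}$. The martingale $M_j=\E[\chi\mid Y_0,H_1,\dots,H_j]$ has the form $g_j(Y_j)$. Let $Y_j'=H_j'(Y_{j-1})$. As the remaining maps are non-decreasing, the order of $Y_j$ and $Y_j'$ determines whether $\chi\ge\chi_j$ or $\chi\le\chi_j$. Therefore
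\[
\E|\chi-\chi_j|=\E|g_j(Y_j)-g_j(Y_j')|\le2\E|M_j-M_{j-1}|.
\]
By the Cauchy--Schwarz inequality and the orthogonality of martingale increments, $\sum_j\E|\chi-\chi_j|\le2\sqrt{k\operatorname{Var}\chi}\le\sqrt k$. Add the bounds for $l=y$ and $l=y+1$.
\end{proof}

We now combine confinement and spreading.

\begin{proposition}\label{prop:q}
Let $p/q$ be a convergent of $x$ with $q\ge2$, and put $\eta=|qx-p|$ and $\delta=\eta/q$. If $q\le n\sqrt\delta$, then
\[
\eps\gtrsim\min\Big\{\frac1{\eta n^2},\frac{\sqrt\delta}n\Big\}.
\]
\end{proposition}
\begin{proof}
Suppose that $K\ge A\max\{\eta n^2,n/\sqrt\delta\}$ with $A\ge1$. We show that this is impossible when $A$ exceeds an absolute constant. No implied constant below depends on $A$.

By \eqref{eq:cf}, we have $0<\eta\le1/q$, and the points $ux$, $0\le u<q$, are $1/(2q)$-separated modulo $1$. Put $k_0=\lceil1/(q\eta)\rceil$ and $T=qk_0$. Then $1/\eta\le T\le2/\eta$ and $T\ge q\ge1/(4x)$. Moreover,
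\begin{equation}\label{eq:small}
\frac{q^2T}K\le\frac{2q}{\delta K}\le\frac{2q}{An\sqrt\delta}\le\frac2A.
\end{equation}
Fix integers $0\le u<q$ and $k_0\le k<2k_0$. In the notation of Lemma \ref{lem:infl}, take $Y_0=X_u$. Let each of the maps $H_j,H_j'$ be the identity or the composition of $q$ independent copies of $F$, with probability $\frac12$ each. Then $(X_0,Y_k)$ has the law of $(X_0,X_{u+q\Gamma})$, where $\Gamma$ is an independent binomial variable with parameters $(k,\frac12)$. Note that $u+q\Gamma\le2T$.

\smallskip
\emph{Step 1: each map matters.} We claim that, for $A$ large,
\begin{equation}\label{eq:matter}
\P(Y^{(j)}\ne Y_k)\ge\tfrac1{400},\qquad1\le j\le k.
\end{equation}
Let $y=Y_{j-1}$ and $G=H_k\circ\dots\circ H_{j+1}$, and let $t\le2T$ be the random number of copies of $F$ in $G$. The set $I=G^{-1}(G(y))$ is an interval containing $y$. Run a chain $(y_l)_{l\ge0}$ with kernel $P$ from $y$, independently of $G$ and $t$. If $y_l\in I$, then $z(G(y_l))=z(G(y))$, and so
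\[
|\e(lx)-1|\,|z(y)|\le|z(y_l)-\e(lx)z(y)|+|z(G(y_l))-\e(tx)z(y_l)|+|z(G(y))-\e(tx)z(y)|.
\]
For $l<q$, each term on the right has second moment $\lesssim T/K$, by Lemma \ref{lem:start}(b). The same lemma shows that $\Omega=\{|z(y)|\ge c_0/2\}$ has probability $1-O(T/K)$. By Chebyshev's inequality, the separation of the points $lx$, and \eqref{eq:small},
\[
\E\Big[\1_\Omega\sum_{0<l<q}P^l(y,I)\Big]\lesssim\frac TK\sum_{0<l<q}\frac1{\|lx\|^2}\lesssim\frac{q^2T}K\lesssim\frac1A.
\]
For $A$ large, the pair $(y,I)$ thus satisfies the hypothesis of Lemma \ref{lem:exit} with probability at least $\frac12$. The maps $H_j$ and $H_j'$ are independent of $(y,G)$. With probability $\frac14$, the first is the identity and the second performs $q$ steps. In that case $Y^{(j)}\ne Y_k$ as soon as $H_j'(y)\notin I$. This proves \eqref{eq:matter}.

\smallskip
\emph{Step 2: many states carry each phase.} Put
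\[
\phi_{u,k}=ux+\tfrac k2(qx-p),\qquad\rho^2=T/K+\eta^2k_0,
\]
and define a set depending only on $X_0$ by
\[
B_{u,k}=\{y\in W_{T,R};\ |z(y)-\e(\phi_{u,k})z(X_0)|\le R\rho\}.
\]
We have $|\e((u+q\Gamma)x)-\e(\phi_{u,k})|\le2\pi\eta|\Gamma-k/2|$. Lemma \ref{lem:start}(b) and Chebyshev's inequality therefore give $\P(Y_k\notin B_{u,k})\lesssim R^{-2}$. Fix an absolute constant $R$ which makes this probability at most $\frac1{800}$. By \eqref{eq:matter} and Lemma \ref{lem:infl}, applied conditionally on $X_0$,
\[
\frac k{800}\le\sum_{j=1}^k\P(Y_k\in B_{u,k},\ Y^{(j)}\ne Y_k)\le2\sqrt k\,\E|B_{u,k}|.
\]
Hence $\E|B_{u,k}|\gtrsim\sqrt{k_0}$.

\smallskip
\emph{Step 3: counting.} Fix $X_0$ and $y\in E$. Since $|z(X_0)|\ge c_0$, the phases $\phi_{u,k}$ for which $y\in B_{u,k}$ lie, modulo $1$, in an arc of length $O(\rho)$. We have $\eta\le\rho\le2/q$, by \eqref{eq:small} and $\eta\le1/q$. As $k$ varies, $k(qx-p)/2$ moves by steps of size $\eta/2$ within an interval of length at most $1/q$. By the separation of the points $ux$, only $O(1)$ values of $u$ can occur, each with $O(\rho/\eta)$ values of $k$. Summing over the $qk_0\ge1/\eta$ pairs $(u,k)$ and using Lemma \ref{lem:start}(c), we get
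\[
\frac{\sqrt{k_0}}\eta\lesssim\sum_{u,k}\E|B_{u,k}|\lesssim\frac\rho\eta\,\E|W_{T,R}|\lesssim\frac\rho\eta\,n\sqrt{T/K}.
\]
Since $\rho^2/k_0=q/K+\eta^2$ and $T\le2/\eta$, squaring gives
\[
1\lesssim\frac{n^2T}K\Big(\frac qK+\eta^2\Big)\lesssim\frac{n^2}{\delta K^2}+\frac{\eta n^2}K\le\frac2A.
\]
This is false for large $A$. Thus $K\lesssim\max\{\eta n^2,n/\sqrt\delta\}$, and $K\ge1/(4\eps)$ completes the proof.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
By symmetry we may take $0<x\le\frac12$. Write $\eta_k=|q_kx-p_k|$ and $\delta_k=\eta_k/q_k$ for the convergents of $x$. Let $k\ge0$ be the least index with $q_{k+1}>n\sqrt{\delta_{k+1}}$. It exists because $\delta_k$ tends to zero or eventually vanishes. Using the fraction $p_{k+1}/q_{k+1}$ and \eqref{eq:cf}, we find
\[
\kappa_n^*(x)\le\frac{2q_{k+1}}{n^2}\le\frac2{\eta_kn^2}.
\]
If $k=0$, then $\eta_0=x$ and Proposition \ref{prop:one} gives $\eps\gtrsim\kappa_n(x)$. If $k\ge1$, then $2\le q_k\le n\sqrt{\delta_k}$, so that also $\kappa_n^*(x)\le2\sqrt{\delta_k}/n$. Proposition \ref{prop:q} then gives $\eps\gtrsim\kappa_n^*(x)$. \qed

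\section{The leftmost eigenvalue}\label{sec:left}
In the direction of $-1$, a different method gives the exact answer.

\begin{theorem}\label{thm:left}
For every $n\ge2$, each $\lambda\in\Xi_n$ satisfies $\Re\lambda\ge-\cos(\pi/n)$. Moreover,
\[
\Xi_n\cap\R=[-\cos(\pi/n),1].
\]
\end{theorem}
\begin{rk}
The cases $n=2,3$ are those of \cite{VVG}. The bound is attained by the simple random walk which stays put when it attempts to leave $E$.
\end{rk}
\begin{rk}
The same constant appears in the bound of Haagerup and de la Harpe \cite{HH} for the numerical radius of a nilpotent contraction. The sine weights below are the ones associated with the extremal shift in that problem. Here the Hilbert norm is replaced by the quadratic variation of the eigenfunction.
\end{rk}

\subsection{Proof of Theorem \ref{thm:left}}
Put $\gamma=\cos(\pi/n)$. The matrix $\frac12(S_1+S_{-1})\in\D_n$ has the eigenvalues $\cos(j\pi/n)$, $1\le j\le m$. By Lemma \ref{lem:basic}, it only remains to prove that $\Re\lambda\ge-\gamma$. For $n=2$ the dominance matrix is a number in $[0,1]$, so we assume that $n\ge3$.

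Let $Pv=\lambda v$ with $\lambda\ne1$, so that $v$ is not constant. For $j\in E$, define
\[
U(j)=\max\Big\{\sum_l|v(j_l)-v(j_{l-1})|^2;\ 0\le j_0<\dots<j_k\le j\Big\}.
\]
Extending an optimal sequence shows that
\begin{equation}\label{eq:super}
U(j')\ge U(j)+|v(j')-v(j)|^2,\qquad j\le j'.
\end{equation}
Fix a sequence $j_0<\dots<j_k$ attaining $U(m)$ with as few points as possible. Put $w_l=v(j_l)-v(j_{l-1})$ and $a_l=|w_l|>0$. By \eqref{eq:super} and optimality,
\[
U(j_0)=0,\qquad U(j_k)=U(m),\qquad U(j_l)-U(j_{l-1})=a_l^2.
\]
For a non-decreasing map $f:E\to E$, set $y_l=f(j_l)$ and
\[
b_l=\max\big\{0,\,-\Re\big[(v(y_l)-v(y_{l-1}))\overline{w_l}\,\big]/a_l\big\}.
\]
When $f=F$, the mean of $v(y_l)-v(y_{l-1})$ is $\lambda w_l$. Hence $-\Re\lambda\sum_la_l^2\le\E\sum_la_lb_l$, and the theorem follows from the next lemma.

\begin{lemma}
For every non-decreasing map $f$, we have $\sum_la_lb_l\le\gamma\sum_la_l^2$.
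\end{lemma}
\begin{proof}
For $0\le j\le n-2$, let $t(j)=\sin(j\pi/n)/\sin((j+1)\pi/n)$. This sequence is increasing, and
\[
t(0)=0,\qquad t(1)=\frac1{2\gamma},\qquad t(n-2)=2\gamma,\qquad\frac1{t(j)}+t(j-1)=2\gamma\quad(j\ge1).
\]
If $n\ge4$, then $t(n-3)=2\gamma-1/(2\gamma)\le\frac32$, so that $t(n-4)\le2\gamma-\frac23$.

Put $d_l=U(y_l)-U(j_l)$. Let $\tau_l$ be equal to $t(j_l)$ if $y_l>j_l$, to $t(m-j_l)$ if $y_l<j_l$, and to $0$ otherwise. As $d_0\ge0\ge d_k$, it suffices to prove, for each $l\ge1$, that
\begin{equation}\label{eq:tel}
2a_lb_l\le2\gamma a_l^2+\tau_ld_l-\tau_{l-1}d_{l-1}.
\end{equation}
Write $a,b$ for $a_l,b_l$. Write $j,y,d,\tau$ for the quantities with index $l-1$, and $j',y',d',\tau'$ for those with index $l$. Let $h(\cdot)=\Re[(v(\cdot)-v(j))\overline{w_l}]/a$. Then $h(j)=0$, $h(j')=a$ and $b=\max\{0,h(y)-h(y')\}$. The inequality \eqref{eq:super} holds with $h$ in place of $v$. In particular,
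\[
0\le h\le a\ \text{ on }[j,j'],\qquad b^2\le a^2+d'-d.
\]

\emph{Case 1: $y\ge j$ and $y'>j'$.} We have $b^2\le d'$. Indeed, if $y\ge j'$, then $b^2\le U(y')-U(y)\le d'$. If $y<j'$, then $h(y)\le h(j')$, so $b\le|h(j')-h(y')|\le\sqrt{d'}$. Consequently,
\[
2ab\le\frac{a^2}{t(j')}+t(j')b^2\le\frac{a^2}{t(j')}+t(j)(a^2+d'-d)+(t(j')-t(j))d'.
\]
This gives \eqref{eq:tel}, since $1/t(j')+t(j)\le2\gamma$, $\tau d=t(j)d$ and $\tau'=t(j')$.

\emph{Case 2: $y<j$ and $y'\le j'$.} In the same way $b^2\le-d$, and \eqref{eq:tel} follows from
\[
2ab\le\frac{a^2}{t(m-j)}+t(m-j')(a^2+d'-d)-(t(m-j)-t(m-j'))d.
\]

\emph{Case 3: $y<j$ and $y'>j'$.} Here $d\le0\le d'$ and $\tau,\tau'\ge1/(2\gamma)$. If $b=0$ there is nothing to prove. Otherwise $b\le\sqrt{-d}+\sqrt{d'}-a$, and therefore
\[
2ab\le(4\gamma-2)a^2+\frac{d'-d}{2\gamma}\le2\gamma a^2+\tau'd'-\tau d.
\]

\emph{Case 4: $j\le y\le y'\le j'$.} Here $d\ge0\ge d'$ and $d-d'\le a^2$, so it is enough to show that $2b/a+\max\{\tau,\tau'\}\le2\gamma$. This is clear if $b=0$. If $b>0$, then $j<y<y'<j'$. Thus $j$ and $m-j'$ are at most $n-4$, and $\tau,\tau'\le2\gamma-\frac23$. Moreover, by \eqref{eq:super},
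\[
a^2\ge h(y)^2+b^2+(a-h(y'))^2\ge\tfrac12(a+b)^2+b^2.
\]
This forces $b\le a/3$, as required.
\end{proof}

\section{Size of the region and oscillations}\label{sec:app}
As a first application of Theorem \ref{thm:main}, we read off the size of $\Xi_n$.

\begin{corollary}
Let $n\ge4$.
\begin{enumerate}
\item $\max_x(1-r_n(x))\asymp n^{-4/3}$.
\item If $2\le q\le\sqrt n$, then $1-r_n(p/q)\asymp q/n^2$.
\item The area of $\{|\lambda|\le1\}\setminus\Xi_n$ is $\asymp n^{-3/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bound in (1) follows from \eqref{eq:kmax}. For $x=n^{-2/3}$, every fraction with denominator below $n^{2/3}/2$ is at distance at least $x$ from $x$. Hence $\kappa_n(x)\ge n^{-4/3}/2$.

In (2), we may take $x=p/q\in[-\frac12,\frac12]$. A fraction with smaller denominator is at distance at least $q^{-2}$ from $x$, and $1/(qn)\ge q/n^2$. Also $|x|n^{-2/3}\ge q/n^2$. So $\kappa_n(x)=q/n^2$.

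The area in (3) is $\asymp\int_{-1/2}^{1/2}\kappa_n(x)\,dx$. Let $M\ge1$. If the fraction given by Dirichlet's theorem has $q\ge n^2/M^3$, then $\kappa_n^*(x)\le2M/n^2$. The remaining $x$ lie within $1/(qM)$ of a fraction with $q<n^2/M^3$, and so have measure at most $2n^2/M^4$. Integrating this tail bound over $M\ge\sqrt n$ gives the upper estimate. Conversely, $\kappa_n^*(x)\le M/n^2$ requires $|x-p/q|\le M^2/n^2$ for some $q\le M$. This happens on a set of measure at most $2M^4/n^2$, which equals $\frac18$ for $M=\sqrt n/2$. Thus $\kappa_n\gtrsim n^{-3/2}$ on a subset of $\{\frac14\le|x|\le\frac12\}$ of measure at least $\frac38$.
\end{proof}

Our second application concerns continuous time. A Markov generator $L$ on $E$ is called monotone if $e^{tL}\in\M_n$ for all $t\ge0$. For a non-zero eigenvalue $\zeta$ of $L$, the ratio $|\Im\zeta|/|\Re\zeta|$ is $2\pi$ times the number of oscillations that the corresponding mode performs during its decay time. Over all generators on $n\ge3$ states, its maximum is $\cot(\pi/n)$, by Dmitriev and Dynkin \cite{DD}.

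\begin{corollary}
For $n\ge4$, the supremum of $|\Im\zeta|/|\Re\zeta|$ over the non-zero eigenvalues of all monotone generators on $n$ states is $\asymp n^{2/3}$.
\end{corollary}
\begin{proof}
By \eqref{eq:kmax}, we have $\kappa_n(x)=|x|n^{-2/3}$ for small $x$. If $\zeta$ is an eigenvalue of a monotone generator, then $e^{t\zeta}\in\Xi_n$. For small $t>0$, Theorem \ref{thm:main} gives
\[
t|\Re\zeta|\ge1-|e^{t\zeta}|\gtrsim t|\Im\zeta|\,n^{-2/3}.
\]
Conversely, let $P\in\M_n$ have the eigenvalue $r_n(x)\e(x)$. The generator $P-\mathrm{Id}$ is monotone, as its semigroup consists of averages of powers of $P$. Its eigenvalue $\zeta=r_n(x)\e(x)-1$ satisfies $\Im\zeta\asymp x$ and $|\Re\zeta|\lesssim xn^{-2/3}+x^2$ for small $x>0$. Letting $x\to0$ completes the proof.
\end{proof}

\end{document}
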